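\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{f}_{\mathfrak{s}}}
\newcommand{\fa}{\mathfrak{f}_{\mathfrak{a}}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
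\numberwithin{equation}{section}

\begin{document}

\title[The First Descent Spectrum]{A Direct Proof of the Discreteness of the First Descent Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation, with generic $L$-parameter, of a classical group over a local field of characteristic zero. C. Chen, D. Jiang, D. Liu and L. Zhang proved that the spectral and arithmetic first occurrence indices of $\pi$ agree, and that its first descent spectrum is the set of discrete series prescribed by the first descent of its enhanced $L$-parameter. They combine the local Gan-Gross-Prasad conjecture with a multiplicity formula for reducible standard modules. We replace that formula by two short orbit computations. The argument is the same for real and $p$-adic fields, and for Bessel and Fourier-Jacobi models.
\end{abstract}

\maketitle
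\tableofcontents

\section{Introduction}

Let $F$ be a local field of characteristic zero, with $F\neq\BC$ as in \cite{CJLZ}. Let $G$ be a special orthogonal, unitary, symplectic or metaplectic group over $F$, not necessarily quasisplit, attached to a space of dimension $\Fn>0$. A rational nilpotent orbit $\CO$ of type $[p,1^{\Fn-p}]$, with $0<p\leq\Fn$, determines a smaller classical group $H_\CO$ and a twisted Jacquet functor $\CJ_\CO$. The functor is of Bessel type for odd $p$ and of Fourier-Jacobi type for even $p$. The {\sl spectrum} $\Spec_p(\pi)$ of a representation $\pi$ of $G$ is the set of contragredients $\sigma^\vee$ of the irreducible representations $\sigma$ such that
\begin{equation}\label{eq:spec}
\Hom_{H_\CO}(\CJ_\CO(\pi)\otimes\sigma,\BC)\neq0
\end{equation}
for some $\CO$ of this type.

Suppose that $\pi$ is irreducible, with enhanced $L$-parameter $(\varphi,\mu)$, and that $\varphi$ is generic. Local root numbers define sets $\FD_p(\varphi,\mu)$ of enhanced $L$-parameters of the smaller groups, the {\sl descents} of $(\varphi,\mu)$ (\cite{JZ18,JLZ22}; see Section \ref{sec-AD}). The {\sl spectral} and {\sl arithmetic first occurrence indices} are
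\[
\fs(\pi)=\max\{p\mid\Spec_p(\pi)\neq\emptyset\},\qquad
\fa(\pi)=\max\{p\mid\FD_p(\varphi,\mu)\neq\emptyset\}.
\]
The local Gan-Gross-Prasad conjecture, now a theorem, says that $\FD_p(\varphi,\mu)$ lists the members of $\Spec_p(\pi)$ that have generic $L$-parameters. It is silent about the other members, and so leaves the following question.

\begin{ques}[Non-generic Spectrum]\label{ques}
Can $\Spec_p(\pi)$ have a member with non-generic $L$-parameter for some $p\geq\fa(\pi)$?
\end{ques}

The answer is no, by the main results of Chen, Jiang, Liu and Zhang \cite[Theorems 1.3--1.5]{CJLZ}. The purpose of this paper is to give a simpler proof of these results, which we now state.

\begin{thm}[First Occurrence]\label{thm:FO}
If $\pi$ is irreducible and has a generic $L$-parameter, then $\fs(\pi)=\fa(\pi)$.
\end{thm}

\begin{thm}[First Descent Spectrum]\label{thm:DS}
Let $\pi$ have enhanced $L$-parameter $(\varphi,\mu)$ with $\varphi$ generic. Then every member of $\Spec_{\fs(\pi)}(\pi)$ is a discrete series representation, and the members are exactly the representations whose enhanced $L$-parameters lie in $\FD_{\fa(\pi)}(\varphi,\mu)$.
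\end{thm}

The case of $p$-adic special orthogonal groups is due to Jiang and Zhang \cite{JZ18}, and applications to wavefront sets are given in \cite{JLLMZ}. Both \cite{JZ18} and \cite{CJLZ} rest on the formula of M\oe glin and Waldspurger, by which two standard modules have the same multiplicity as their tempered parts. Its cases are proved separately in \cite{MW12}, \cite{GI16}, \cite{Ch23} and \cite[Section 5]{CJLZ}. Only the upper bound is needed, but this already takes several stages. One passes to a basic case on a larger group, by inducing from an auxiliary supercuspidal representation or a principal series in general position. One then removes the largest exponent from whichever module carries it, and repeats. Over $\BR$ the first stage uses Schwartz homology, and the second has a separate case for the discrete series of $\GL_2(\BR)$.

We observe that at the first occurrence the exponents of two standard modules need never be compared. Two independent statements suffice.
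\begin{enumerate}
\item If $\pi$ is {\it tempered}, a member of its spectrum that is not a discrete series forces an occurrence at a larger index (Proposition \ref{prop:T}).
\item For {\it any} $\tau$ on $\GL_k$, a member of $\Spec_{p+2k}(\tau\rtimes\pi_0)$ lies in $\Spec_p(\pi_0)$, unless $\pi_0$ has an occurrence at an index larger than $p$ (Proposition \ref{prop:H}).
\end{enumerate}
The first compares one exponent with Casselman's bound. The second uses no exponents, because its boundary terms are excluded by the maximality of the index. We prove both in full, for all groups and fields at once, and without enlarging the group. We do not invoke multiplicity one or the irreducibility of standard modules in generic packets. The discreteness of the first descent of an $L$-parameter \cite[Theorem 5.3]{JLZ22}, an input in \cite{CJLZ}, comes out as a consequence.

As in \cite{CJLZ}, the local Langlands correspondence and the Gan-Gross-Prasad conjecture are quoted. The known proofs of the non-tempered case of the conjecture go through the multiplicity formula, and we do not reprove it. For non-tempered $\pi$, however, Theorem \ref{thm:FO} and the discreteness use only its existence assertion (see also Remark \ref{rmk:input}). The vanishing asked for in Question \ref{ques} is proved here.

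The techniques have a long history. Proposition \ref{prop:T} is a non-vanishing version of the inequality in \cite[\S1.4]{MW12} for tempered $\pi$. Its proof uses the derivatives of \cite{BZ77} in the manner of \cite{JPSS83,MW12}, together with root exchange \cite{JPSS83,GRS11,GGS17}. Proposition \ref{prop:H} is modelled on Rodier's heredity theorem \cite{Ro73}. The double cosets in its proof are those studied over $p$-adic fields in \cite[Chapters 5 and 6]{GRS11}. The behavior of the first occurrence under induction was deduced from the multiplicity formula in \cite{JZ18}. Borel's lemma is used for real Bessel and Fourier-Jacobi models in \cite{X20,Ch23}, and the parallel treatment of the Jacobi group follows \cite{LS13,Ch23}. Our contribution is the reduction to (1) and (2), and their uniform direct proof.

Section \ref{sec-CG} describes the models and states the two propositions. Section \ref{sec-AD} collects the arithmetic input. Section \ref{sec-MT} deduces Theorems \ref{thm:FO} and \ref{thm:DS}, and Section \ref{sec-PP} proves the propositions.

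\section{Classical Groups and Twisted Jacquet Modules}\label{sec-CG}

\subsection{Classical groups and their representations}\label{ssec-CG}

Let $E$ be $F$ or a quadratic extension of $F$, with normalized absolute value $|\cdot|$ and a non-trivial unitary additive character $\psi$. We write $\GL_k=\GL_k(E)$. Let $(V,q)$ be a non-degenerate $\epsilon$-Hermitian space over $E$ of dimension $\Fn$, with $q$ linear in the first variable. Let $G=G(V)$ be the group of $F$-points of the identity component of its isometry group.

When $V$ is symplectic, subgroups are replaced by their inverse images in the metaplectic group as needed, and unipotent subgroups are lifted canonically. Representations of a metaplectic group are genuine. Genuine representations of the cover of $\GL_k$ are identified with representations of $\GL_k$ through the usual genuine unitary character.

A totally isotropic subspace $X$ of dimension $k$ has stabilizer $P_X$, with unipotent radical $N_X$ and Levi quotient $\GL(X)\times G(X^\perp/X)$. Its modulus character is
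\begin{equation}\label{eq:delta}
\delta_{P_X}=|{\det}_X|^{\Fn-k-\kappa},
\end{equation}
where $\kappa=1,0,-1$ in the orthogonal, unitary and symplectic cases. Normalized induction from $P_X$ is written $\tau\rtimes\pi_0$. For $v$ isotropic and $w\perp v$, put
\[
n(v,w)=\exp\bigl(x\mapsto q(x,w)v-\epsilon q(x,v)w\bigr)\in G.
\]
This element sends $x\in v^\perp$ to $x+q(x,w)v$. It lies in $N_X$ if one of $v,w$ is in $X$ and the other is in $X^\perp$.

All representations are smooth. If $F=\BR$, they are Fr\'echet of moderate growth, linear forms are continuous, tensor products are completed, coinvariants are Hausdorff, and irreducible or finite length representations of reductive groups are of Casselman-Wallach type. Coinvariants are not normalized. We use three standard facts; see \cite{BW00,Wa} for real groups, \cite{BZ77,W03} for $p$-adic groups, and \cite{BJ13,Li12} for their covers.
\begin{itemize}
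\item[(R1)] Jacquet functors, and tensor products with finite-dimensional representations, preserve finite length.
\item[(R2)] (Casselman's criterion.) Let $\pi$ be an irreducible tempered representation of a reductive group, $P=MN$ a parabolic subgroup, and $a$ a central cocharacter of $M$ with positive weights on the Lie algebra of $N$. Suppose that $a(t)$, $t\in F^\times$, multiplies a nonzero $N$-invariant form on $\pi$ by $\chi(t)$. Then $\chi(t)$ has absolute value at most $\delta_P(a(t))^{1/2}$ for $|t|<1$.
\item[(R3)] (Langlands, Harish-Chandra.) An irreducible representation of a classical group that is not square-integrable is a quotient of some $\tau|\det|^s\rtimes\sigma_1$, with $\tau$ irreducible tempered on $\GL_k$, $k\geq1$, $s\geq0$, and $\sigma_1$ irreducible.
\end{itemize}

\subsection{Bessel and Fourier-Jacobi data}\label{ssec-BFJ}

Choose a decomposition $V=Y\oplus V_0\oplus Y^*$. Here $Y$ and $Y^*$ are totally isotropic, with bases $e_1,\dots,e_\ell$ and $e_{-1},\dots,e_{-\ell}$ such that $q(e_i,e_{-j})=\delta_{ij}$, and $V_0=(Y\oplus Y^*)^\perp$. We allow $\ell=0$. Choose a nonzero vector $e\in V_0$ and put $e_{\ell+1}=e$. Let $J$ be the stabilizer of $e$ in $G(V_0)$, and $U$ the unipotent radical of the stabilizer of the flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\dots\subset Y$. Define
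\begin{align*}
R&=J\ltimes U=\{g\in G\mid ge_i-e_i\in\langle e_1,\dots,e_{i-1}\rangle\text{ for }1\leq i\leq\ell+1\},\\
\psi_R(g)&=\psi\Bigl(\sum_{i=1}^{\ell}q(ge_{i+1},e_{-i})\Bigr).
\end{align*}
There are two cases, and in both we write $H=G(W)$.
\begin{itemize}
\item {\sl Bessel case:} $e$ is anisotropic. Put $p=2\ell+1$ and $W=V_0\cap e^\perp$. Then $J=H$, and $\omega$ denotes its trivial representation.
\item {\sl Fourier-Jacobi case:} $e$ is isotropic and $V$ is not orthogonal. Put $p=2\ell+2$, and let $W$ be a complement of $Ee$ in $V_0\cap e^\perp$. Then $J=H\ltimes\CH(W)$, where $\CH(W)$ is the Heisenberg group, with center $\{n(ce,e)\mid c\in E\}$. Let $\omega$ be the Weil representation of $J$ attached to a non-trivial unitary character of this center. A splitting character is fixed in the unitary case. In the symplectic case exactly one of $G$ and $H$ is taken to be metaplectic.
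\end{itemize}
We call these choices a {\sl datum of index $p$}. Up to conjugacy, the pairs $(R,\psi_R\otimes\omega)$ are the pairs attached in \cite[Section 2]{CJLZ} to the orbits of type $[p,1^{\Fn-p}]$. For a representation $\sigma$ of $H$, regard $\wt\sigma=\sigma\otimes\omega^\vee$ as a representation of $J=R/U$. Condition \eqref{eq:spec} then reads
\[
\Hom_R(\pi\otimes\wt\sigma,\psi_R)\neq0.
\]
This defines $\Spec_p(\pi)$ for reducible $\pi$ as well. Representations are transported freely along isometries.

Suppose that $W=X\oplus W_1\oplus X^*$, with $X$ and $X^*$ dual isotropic subspaces orthogonal to $W_1$. Let $P_X^H$ be the stabilizer of $X$ in $H$, and $N_X^H$ its unipotent radical. Put $V_1=V_0\cap(X\oplus X^*)^\perp$, and let $H_1$, $J_1$, $\omega_1$ be the objects attached to $e\in V_1$. The stabilizer of $X$ in $J$ is
\[
J_X=(\GL(X)\times J_1)\ltimes N_X^J.
\]
Here $N_X^J=N_X^H$ in the Bessel case, and $N_X^J=N_X^H\times X$, with $X\subset\CH(W)$, in the Fourier-Jacobi case.

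In the latter case, the mixed model realizes $\omega^\vee$ as the Schwartz sections of an equivariant bundle on $X^*=(P_X^H\ltimes\CH(W))/J_X$. The fiber at $0$ is
\begin{equation}\label{eq:mixed}
\chi|{\det}_X|^{1/2}\otimes\omega_1^\vee,
\end{equation}
where $\chi$ is a unitary character of $\GL(X)$ and $N_X^J$ acts trivially. The group $X$ multiplies sections by the characters of $X^*$, so its coinvariants are given by evaluation at $0$. Hence in both cases
\begin{equation}\label{eq:coinv}
\wt\sigma_{N_X^J}=\sigma_{N_X^H}\otimes\omega_1^\vee\qquad\text{as representations of }J_1.
\end{equation}

\subsection{Induction on the smaller and on the larger group}

The following two propositions involve no $L$-parameters. They are proved in Section \ref{sec-PP}.

\begin{prop}[Tempered Descent]\label{prop:T}
Let $\pi$ be an irreducible tempered representation of $G$, and fix a datum of index $p$. Let $\sigma=\tau|\det|^s\rtimes\sigma_1$ be a representation of $H$, with $\tau$ irreducible tempered on $\GL_k$, $s>-\frac12$, and $\sigma_1$ irreducible. If $\Hom_R(\pi\otimes\wt\sigma,\psi_R)\neq0$, then $\sigma_1^\vee\in\Spec_{p+2k}(\pi)$.
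\end{prop}

\begin{prop}[Heredity]\label{prop:H}
Let $\tau$ be a finite length representation of $\GL_k$, let $\pi_0$ be irreducible, and let $p>2k$. If $\Spec_{p'}(\pi_0)=\emptyset$ for all $p'>p-2k$, then
\[
\Spec_p(\tau\rtimes\pi_0)\subset\Spec_{p-2k}(\pi_0).
\]
\end{prop}

\section{Arithmetic Input}\label{sec-AD}

\subsection{Enhanced $L$-parameters}

We use the local Langlands correspondence in Vogan's form \cite[Sections 9--11]{GGP12}, with the conventions of \cite[Section 3]{CJLZ} for Whittaker data and pure inner forms. In particular, representations of even special orthogonal groups are parametrized up to outer conjugation.

An $L$-parameter $\varphi$ is a (conjugate) self-dual representation of the Weil-Deligne group of $E$. An irreducible summand has {\sl good parity} if it is (conjugate) self-dual of the same type as $\varphi$. An element $x$ of the component group $\CS_\varphi$ is a set of inequivalent summands of good parity. We write $\varphi^x$ for their sum, which must have even dimension if $E=F$. An enhanced $L$-parameter is a pair $(\varphi,\mu)$, with $\mu$ a character of $\CS_\varphi$.

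Tempered representations have tempered, hence generic, $L$-parameters. For the other representations the correspondence is defined through the Langlands classification. Thus if $\pi$ has enhanced $L$-parameter $(\varphi,\mu)$, then
\begin{equation}\label{eq:LQ}
\tau\rtimes\pi_0\twoheadrightarrow\pi,\qquad \varphi=\rho\oplus\varphi_0\oplus{}^c\rho^\vee.
\end{equation}
Here $\tau$ is a standard module of $\GL_k$, $k\geq0$, whose parameter $\rho$ has positive exponents. The parameters $\varphi$ and $\varphi_0$ have the same summands of good parity, so $\CS_\varphi=\CS_{\varphi_0}$, and $\pi_0$ is the tempered representation with enhanced $L$-parameter $(\varphi_0,\mu)$.

\subsection{Descents and the Gan-Gross-Prasad conjecture}

Let $0<p\leq\Fn$, with $p$ odd if $V$ is orthogonal and even if $V$ is symplectic. Let $\phi$ be a generic $L$-parameter for a group of the same kind as $H$, on a space of dimension $\Fn-p$. In the unitary Fourier-Jacobi case we twist $\phi$ by the splitting character, so that $\phi$ and $\varphi$ always have opposite types. For $x\in\CS_\varphi$ put
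\[
\chi_{\varphi,\phi}(x)=
\begin{cases}
\varepsilon(\varphi^x\otimes\phi)\,\det\varphi^x(-1)^{\dim\phi/2}\,\det\phi(-1)^{\dim\varphi^x/2},&E=F,\\
\varepsilon(\varphi^x\otimes\phi,\psi_E),&E\neq F.
\end{cases}
\]
In the first line an odd-dimensional $\phi$ is replaced by $\phi\oplus\BC$. In the second, $\psi_E$ is a fixed non-trivial character of $E/F$. For $z\in F^\times$, let $\eta_z(x)$ be $\det\varphi^x(z)$ if $E=F$, and $\omega_{E/F}(z)^{\dim\varphi^x}$ otherwise. The same formulas define $\chi_{\phi,\varphi}$ and $\eta_z$ on $\CS_\phi$. Writing $\varphi(z)$ for the quadratic twist by $z$, set
\[
(\chi^z_{\varphi,\phi},\chi^z_{\phi,\varphi})=
\begin{cases}
(\chi_{\varphi,\phi}\eta_z,\ \chi_{\phi,\varphi}\eta_z),&G\text{ special orthogonal},\\
(\chi_{\varphi,\phi}\eta_z,\ \chi_{\phi,\varphi}\eta_{(-1)^pz}),&G\text{ unitary},\\
(\chi_{\varphi(z),\phi}\eta_z,\ \chi_{\phi,\varphi(z)}),&G\text{ symplectic},\\
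(\chi_{\varphi,\phi(z)},\ \chi_{\phi(z),\varphi}\eta_z),&G\text{ metaplectic}.
\end{cases}
\]
The descent $\FD_p(\varphi,\mu)$ is the set of contragredients of the pairs $(\phi,\chi^z_{\phi,\varphi})$, taken over all $\phi$ and $z$ with $\chi^z_{\varphi,\phi}=\mu$. If $V\neq0$ and $\varphi$ is generic, some descent is non-empty, so that $\fa(\pi)$ is a well-defined positive integer (\cite[Definition 5.1, Proposition 5.2]{JLZ22}).

The character $\chi^z_{\varphi,\phi}$ depends on $\varphi$ only through the representations $\varphi^x$. In the situation of \eqref{eq:LQ} it therefore equals $\chi^z_{\varphi_0,\phi}$, and so
\begin{equation}\label{eq:fa}
\fa(\pi)\geq\fa(\pi_0)+2k\qquad\text{if }2k<\Fn.
\end{equation}

The descents are defined so that the conjecture of \cite[Sections 17 and 18]{GGP12}, applied to all data of index $p$, takes the following form (see \cite[Section 4.4]{JLZ22}).

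\begin{thm}[Local Gan-Gross-Prasad]\label{thm:GGP}
Let $\pi$ have enhanced $L$-parameter $(\varphi,\mu)$ with $\varphi$ generic.
\begin{enumerate}
\item A representation whose enhanced $L$-parameter lies in $\FD_p(\varphi,\mu)$ belongs to $\Spec_p(\pi)$.
\item If a member of $\Spec_p(\pi)$ has a generic $L$-parameter, then its enhanced $L$-parameter lies in $\FD_p(\varphi,\mu)$.
\end{enumerate}
\end{thm}

This is the work of Waldspurger, M\oe glin-Waldspurger, Beuzart-Plessis, Gan-Ichino, Atobe, He, Xue, Luo, C. Chen and Chen-Luo. The last case was settled by C. Chen, R. Chen and J. Zou \cite{CCZ26}, whose introduction lists the references. By Part (1), $\fs(\pi)$ is defined and
\begin{equation}\label{eq:easy}
\fs(\pi)\geq\fa(\pi).
\end{equation}

\section{The Spectrum at the First Occurrence}\label{sec-MT}

\subsection{Tempered representations}\label{ssec-temp}

Let $\pi$ be tempered, $p=\fs(\pi)$, and $\sigma^\vee\in\Spec_p(\pi)$. If $\sigma$ were not a discrete series, (R3) and Proposition \ref{prop:T} would give $\Spec_{p+2k}(\pi)\neq\emptyset$ for some $k\geq1$. So $\sigma$ is a discrete series, and in particular has a generic $L$-parameter. By Theorem \ref{thm:GGP}(2), $\FD_p(\varphi,\mu)\neq\emptyset$. With \eqref{eq:easy} this gives $\fs(\pi)=\fa(\pi)$.

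\subsection{Proof of Theorems \ref{thm:FO} and \ref{thm:DS}}

Let $\varphi$ be generic. Write $\pi$ as in \eqref{eq:LQ}, and put $p=\fs(\pi)$.

Suppose that $2k<\Fn$. By \eqref{eq:easy}, \eqref{eq:fa} and Section \ref{ssec-temp},
\begin{equation}\label{eq:chain}
p\geq\fa(\pi)\geq\fa(\pi_0)+2k=\fs(\pi_0)+2k.
\end{equation}
Hence Proposition \ref{prop:H} applies, and
\begin{equation}\label{eq:incl}
\emptyset\neq\Spec_p(\pi)\subset\Spec_p(\tau\rtimes\pi_0)\subset\Spec_{p-2k}(\pi_0).
\end{equation}
It follows that $p-2k\leq\fs(\pi_0)$, so equality holds throughout \eqref{eq:chain}. The last set in \eqref{eq:incl} is then the first descent spectrum of $\pi_0$, which consists of discrete series by Section \ref{ssec-temp}.

If $2k=\Fn$, then $\CS_\varphi$ is trivial and every descent is non-empty. So $\fa(\pi)$ is the largest possible index, namely $\Fn-1$ if $V$ is orthogonal and $\Fn$ otherwise. By \eqref{eq:easy} it equals $p$. The group $H$ is then finite, and its irreducible representations are discrete series.

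In both cases $p=\fa(\pi)$, and all members of $\Spec_p(\pi)$ are discrete series. They have generic $L$-parameters, so by Theorem \ref{thm:GGP} they are exactly the representations parametrized by $\FD_p(\varphi,\mu)$. \qed

\begin{rmk}\label{rmk:input}
The root number $\varepsilon(\phi^x\otimes(\rho\oplus{}^c\rho^\vee))$ equals $\det\phi^x(-1)^k$ if $E=F$, and $1$ if $E\neq F$ \cite[Proposition 5.1]{GGP12}. Hence $\chi^z_{\phi,\varphi}=\chi^z_{\phi,\varphi_0}$ too, and $\FD_p(\varphi,\mu)=\FD_{p-2k}(\varphi_0,\mu)$ for $p>2k$. In view of \eqref{eq:incl}, the last use of Theorem \ref{thm:GGP}(2) may thus also be made for the tempered representation $\pi_0$ in place of $\pi$.
\end{rmk}

\section{Proofs of Propositions \ref{prop:T} and \ref{prop:H}}\label{sec-PP}

\subsection{Invariant forms and orbits}

Both proofs use Bruhat's method in the following standard form. Let $\sG$ be the group of $F$-points of a linear algebraic group, or a finite cover of it, acting algebraically on the $F$-points $M$ of a smooth variety. Let $\CE$ be an equivariant sheaf on $M$ if $F$ is non-archimedean, and an equivariant tempered Fr\'echet bundle \cite[Section 6]{CS21} if $F=\BR$. Write $\Gamma(M,\CE)$ for its compactly supported, respectively Schwartz, sections.

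For $x\in M$ and $g$ in the stabilizer $\sG_x$, put
\[
\Delta_x(g)=|\det(g\mid T_x(\sG x))|_F^{-1}.
\]
Let $\CN_x$ be the complexified conormal space of the orbit at $x$ if $F=\BR$, and put $\CN_x=0$ otherwise.

\begin{lem}\label{lem:B}
Suppose that $\sG$ has finitely many orbits on $M$, and that $\Gamma(M,\CE)$ has a nonzero invariant form. Then for some $x\in M$ and $r\geq0$,
\[
\Hom_{\sG_x}(\CE_x\otimes\Sym^r\CN_x,\Delta_x)\neq0.
\]
Necessarily $r=0$ if the orbit of $x$ is open or $F$ is non-archimedean.
\end{lem}

\begin{proof}
Exhaust $M$ by invariant open sets, adding one orbit at a time. Let $M'$ be the first of them such that the form is nonzero on $\Gamma(M',\CE)$, and let $O$ be the orbit just added. The form factors through $\Gamma(M',\CE)/\Gamma(M'\smallsetminus O,\CE)$. For non-archimedean $F$ this quotient is $\Gamma(O,\CE)$. For $F=\BR$, Borel's lemma \cite[Propositions 8.2 and 8.3]{CS21} says that it is the topological inverse limit of its quotients by a decreasing filtration with graded pieces $\Gamma(O,\CE\otimes\Sym^r\CN)$, $r\geq0$. A continuous form kills some term of the filtration, and so gives a nonzero invariant form on a graded piece.

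Finally, Frobenius reciprocity (\cite[Section 2]{BZ76}, \cite[Section 6.3]{CS21}) identifies the invariant forms on $\Gamma(O,\CE')$, for any equivariant $\CE'$ and $x\in O$, with $\Hom_{\sG_x}(\CE'_x,\Delta_x)$.
\end{proof}

The next lemma covers both root exchange and the passage to a derivative. Let an algebraic group $L$ act linearly on a finite-dimensional $F$-vector space $A$, preserving a subspace $B$ and a unitary character $\beta$ of $B$. Let $\Xi$ be the affine space of unitary characters of $A$ that extend $\beta$. Its tangent space is dual to $A/B$, so
\begin{equation}\label{eq:open}
\Delta_\xi(g)=|\det(g\mid A/B)|_F\qquad\text{if the orbit $L\xi$ is open in $\Xi$}.
\end{equation}

\begin{lem}\label{lem:F}
Suppose that $L$ has finitely many orbits on $\Xi$. Let $\Pi$ be a representation of $L\ltimes A$ and $\chi$ a one-dimensional representation of $L$, with $\Hom_{L\ltimes B}(\Pi,\chi\otimes\beta)\neq0$. Then for some $\xi\in\Xi$ and $r\geq0$,
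\[
\Hom_{L_\xi\ltimes A}(\Pi\otimes\Sym^r\CN_\xi,\ \chi\Delta_\xi\otimes\xi)\neq0.
\]
\end{lem}

\begin{proof}
After a twist we may assume $\chi=1$. Let $\lambda$ be a nonzero form in the given space. Let $L\ltimes A$ act on the trivial bundle $\Xi\times\Pi$ by
\[
g(\xi,v)=(g\xi,gv),\qquad a(\xi,v)=(\xi,\xi(a)^{-1}av)\qquad(g\in L,\ a\in A).
\]
For a Schwartz function $f$ on $\Xi$ and $v\in\Pi$, put
\[
\Lambda(f\otimes v)=\int_{A/B}\hat f(a)\lambda(av)\,da,\qquad
\hat f(a)=\int_\Xi f(\xi)\xi(a)^{-1}\,d\xi.
\]
The first integrand is $B$-invariant. It has compact support modulo $B$ if $F$ is non-archimedean. If $F=\BR$, moderate growth shows that the integral converges and is continuous in $(f,v)$. So $\Lambda$ is a form on $\Gamma(\Xi,\Xi\times\Pi)$, and it is nonzero by Fourier inversion. It is $A$-invariant by translation of $a$, and $L$-invariant because the Jacobians on $\Xi$ and $A/B$ cancel. Now apply Lemma \ref{lem:B}.
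\end{proof}

\subsection{Proof of Proposition \ref{prop:T}}

Let $W=X\oplus W_1\oplus X^*$ be the decomposition from which $\sigma$ is induced, with $\dim X=k$. Put $Z=X\oplus Y$ and $m=k+\ell$. Choose a basis $v_1,\dots,v_k$ of $X$, and put $v_{k+i}=e_i$ for $1\leq i\leq\ell+1$. The vectors $v_1,\dots,v_m$ and $v_{m+1}=e$, together with $\omega_1$, define a datum of index $p+2k$. Call its group $R_1$. We must show that $\Hom_{R_1}(\pi\otimes\wt\sigma_1,\psi_{R_1})\neq0$.

\subsubsection{Passage to the mirabolic group}

Frobenius reciprocity on $H/P_X^H$ turns the given form into a form on $\pi\otimes\tau\otimes\sigma_1\otimes\omega^\vee$, on which $\GL(X)$ acts by $|\det|^{(\dim W-k-\kappa)/2-s}$. In the Fourier-Jacobi case we apply Frobenius reciprocity again, on $X^*$. There $\Delta_0=|\det|$, so by \eqref{eq:mixed} the exponent increases by $\frac12$; we absorb the unitary character $\chi$ into $\tau$. Since $\dim W$ is $\Fn-2\ell-1$ or $\Fn-2\ell-2$, the outcome in both cases is
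\begin{equation}\label{eq:start}
\Hom_{J_X\ltimes U}(\pi\otimes\wt\sigma_1\otimes\tau,\ \psi_R|{\det}_X|^c)\neq0,\qquad
c=\frac{\Fn-2\ell-1-k-\kappa}{2}-s.
\end{equation}

For $0\leq j\leq m$, let $\sP_j=\GL_j\ltimes C_j$ be the group of matrices in $\GL_{j+1}$ with last row $(0,\dots,0,1)$, where $C_j=E^j$ is the last column. Smaller matrices are embedded in the upper left corner. For $j\geq1$, the character $\psi_j(x)=\psi(x_j)$ of $C_j$ has stabilizer $\sP_{j-1}$ in $\GL_j$.

Let $Q=(\GL(Z)\times J_1)\ltimes N_Z$ be the stabilizer in $G$ of $Z$ and of the coset $e+Z$. Its action on $Z\oplus Ee$, in the basis $v_1,\dots,v_{m+1}$, gives a homomorphism $Q\to\sP_m$. This is onto, since the elements $n(v,w)$ with $v\in Z$ and $w\in V_1$ fill out $C_m$. Let $Q_0$ be the kernel. Let $Q$ act on $\wt\sigma_1$ through $J_1$; if $\wt\sigma_1$ is genuine, the cover of $\GL(Z)$ acts by the fixed genuine character. Define representations $\Pi_j$ of $\sP_j$ by taking successive coinvariants:
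\[
\Pi_m=(\pi\otimes\wt\sigma_1)_{Q_0},\qquad \Pi_{j-1}=(\Pi_j)_{C_j,\psi_j}.
\]
The group $R_1$ is the inverse image of $C_1\cdots C_m$ in $Q$, and $\psi_{R_1}$ is the product of the $\psi_j$. So our goal is to prove that $\Pi_0\neq0$.

\subsubsection{Root exchange}

For $k\leq j\leq m$, let
\[
S_j=\left\{\begin{pmatrix}g&0\\ *&u\end{pmatrix}\in\sP_j\ \middle|\ g\in\GL_k,\ u\text{ upper triangular unipotent}\right\}.
\]
This group acts on $\tau$ through $g$, and has the character $\psi_S=\psi(\sum_i u_{i,i+1})$. We claim that
\begin{equation}\label{eq:S}
\Hom_{S_j}(\Pi_j\otimes\tau,\ \psi_S|\det g|^{c+m-j})\neq0\qquad(k\leq j\leq m).
\end{equation}
The inverse image of $S_m$ in $Q$ is $R\cap Q=J_X\ltimes U$, so the case $j=m$ is \eqref{eq:start}.

Assume \eqref{eq:S} for some $j>k$. Write $S_j=L\ltimes B$, where $L=S_j\cap\GL_j$ and $B=0^k\oplus E^{j-k}\subset C_j$. Apply Lemma \ref{lem:F} to $\Pi_j\otimes\tau$, with $A=C_j$ acting on the first factor and $\beta=\psi_j|_B$. The space $\Xi$ consists of the row vectors $(y,0,\dots,0,1)$ with $y\in E^k$. The last row of $L$ translates $y$ arbitrarily, so $\Xi$ is a single orbit. The stabilizer of $\psi_j$ is $L\cap\sP_{j-1}=S_{j-1}$, and $\Delta_{\psi_j}=|\det g|$ by \eqref{eq:open}. This gives \eqref{eq:S} for $j-1$.

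\subsubsection{Derivatives}

For $0\leq j\leq k$, let
\[
D_j=\left\{\begin{pmatrix}g&*\\0&u\end{pmatrix}\in\GL_k\ \middle|\ g\in\GL_j,\ u\text{ upper triangular unipotent}\right\}.
\]
We have $D_k=\GL_k=S_k$. For $j<k$ we have $D_j=\sP_j\ltimes(C_{j+1}\cdots C_{k-1})$. This group acts on the quotient $\Pi_j$ of $\Pi_k$, the second factor acting by scalars. We claim that
\begin{equation}\label{eq:D}
\Hom_{D_j}(\Pi_j\otimes\tau,\ |\det g|^{c+m-j})\neq0\qquad(0\leq j\leq k).
\end{equation}
The case $j=k$ is \eqref{eq:S}, and the case $j=0$ gives $\Pi_0\neq0$.

Assume \eqref{eq:D} for some $j\geq1$. Form the external semidirect product $D_j\ltimes C_j$, with $D_j$ acting on $C_j$ through $g$. It acts on $\Pi_j\otimes\tau$, with $D_j$ acting diagonally and $C_j$ on the first factor only. Apply Lemma \ref{lem:F} with $L=D_j$, $A=C_j$ and $B=0$. There are two orbits. The open one contains $\psi_j$, with stabilizer $D_{j-1}$ and $\Delta_{\psi_j}=|\det g|$. It gives \eqref{eq:D} for $j-1$. So it is enough to exclude the orbit of the trivial character.

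That orbit would give a nonzero form on $\Pi_j\otimes\tau\otimes\Sym^r\CN$ which is $C_j$-invariant and transforms under $D_j$ by $|\det g|^{c+m-j}$. Here $\CN=C_j\otimes_\BR\BC$ if $F=\BR$, and $r=0$ otherwise. Pull it back to $\pi\otimes\wt\sigma_1\otimes\tau\otimes\Sym^r\CN$, and fix vectors in $\wt\sigma_1$ and $\Sym^r\CN$ so as to obtain a nonzero form $\lambda$ on $\pi\otimes\tau$.

Let $N\subset G$ and $N'\subset\GL_k$ be the unipotent radicals of the stabilizers of $\langle v_1,\dots,v_j\rangle$. The group $N$ lies in $Q$ and acts trivially on $\wt\sigma_1$. Its image in $\sP_m$ involves only the first $j$ coordinates of the columns $C_j,\dots,C_m$, and $\psi_i$ is trivial on these coordinates for $i>j$. So $\lambda$ is invariant under $N$ acting on $\pi$. It is also invariant under the diagonal action of $N'\subset D_j$, and the image of $N'$ in $G$ lies in $N$. Hence $\lambda$ is invariant under $N\times N'$.

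For $t\in F^\times$, the element $a(t)=\mathrm{diag}(t1_j,1_{k-j})$ of $D_j$ acts on $\Sym^r\CN$ by $t^r$. Up to a unitary factor in the metaplectic case, it therefore multiplies $\lambda$ by $t^{-r}|t|^{j(c+m-j)}$. Apply (R2) to the tempered representation $\pi\otimes\tau$ of $G\times\GL_k$. Since $r\geq0$, it gives, with \eqref{eq:delta},
\[
c+m-j\ \geq\ \frac{\Fn-j-\kappa}{2}+\frac{k-j}{2}.
\]
By the value of $c$ in \eqref{eq:start}, the left side minus the right side is $-\frac12-s<0$. This contradiction proves \eqref{eq:D}, and with it the proposition. \qed

\subsection{Proof of Proposition \ref{prop:H}}

Fix a datum of index $p$ and an irreducible $\sigma$ with $\Hom_R((\tau\rtimes\pi_0)\otimes\wt\sigma,\psi_R)\neq0$. The inequality $p>2k$ means that $\ell\geq k$. The representation $\tau\rtimes\pi_0$ is the space of sections of a bundle on a $G$-orbit $M$ of totally isotropic subspaces $X$ of dimension $k$. The fiber at $X$ is $\delta_{P_X}^{1/2}\tau\otimes\pi_0$, with $N_X$ acting trivially.

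\subsubsection{The orbits}

By the Bruhat decomposition, every $U$-orbit in $M$ contains a point fixed by the torus $(F^\times)^\ell$ that scales $e_{\pm1},\dots,e_{\pm\ell}$. Such a point has the form
\begin{equation}\label{eq:X}
X=\langle e_i\mid i\in I\rangle\oplus X_0,\qquad I\subset\{\pm1,\dots,\pm\ell\},\quad X_0\subset V_0.
\end{equation}
For $1\leq i\leq\ell+1$, put
\[
d_i=\begin{cases}1,&e_i\in X,\\ 0,&e_i\in X^\perp\smallsetminus X,\\ -1,&e_i\notin X^\perp.\end{cases}
\]
By Witt's theorem, $\dim X_0$ and $d_{\ell+1}$ determine $X_0$ up to isometries of $V_0$ that fix $e$. Since $J$ has index at most two in this group of isometries, $R$ has finitely many orbits on $M$.

Apply Lemma \ref{lem:B}, and pass to a composition factor of $\Sym^r\CN_X$. For some $X$ as in \eqref{eq:X}, we obtain a nonzero form on
\begin{equation}\label{eq:fiber}
\tau\otimes\pi_0\otimes\CF\otimes\wt\sigma\otimes\psi_R^{-1}
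\end{equation}
that is invariant under $R_X=R\cap P_X$. Here $\CF$ is an irreducible subquotient of the finite-dimensional representation $\delta_{P_X}^{1/2}\Delta_X^{-1}\Sym^r\CN_X$ of $R_X$. A normal unipotent subgroup of $R_X$ acts unipotently on $\CF$, hence trivially. In particular $R\cap N_X$ acts trivially on the first three factors of \eqref{eq:fiber}. Therefore
\begin{equation}\label{eq:relevant}
\text{no element of $R\cap N_X$ acts on $\wt\sigma\otimes\psi_R^{-1}$ by a scalar other than $1$.}
\end{equation}

\subsubsection{The orbits that can contribute}

We claim that $d_1\leq\dots\leq d_{\ell+1}\leq0$. If $d_{\ell+1}=1$, we are in the Fourier-Jacobi case and the center of $\CH(W)$ lies in $N_X$, contrary to \eqref{eq:relevant}.

Suppose that $d_i>d_{i+1}$. If $d_{i+1}=-1$, then $e_i\in X^\perp$, and we choose $w\in X$ with $q(e_{i+1},w)\neq0$. If $d_{i+1}=0$, then $e_i\in X$, and we choose $w\in X^\perp$ with $q(e_{i+1},w)\neq0$. By \eqref{eq:X} we may discard the components of $w$ along $e_{\pm1},\dots,e_{\pm i}$. Then for all $b\in E$,
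\[
n(be_i,w)\in U\cap N_X,\qquad \psi_R(n(be_i,w))=\psi(b\,q(e_{i+1},w)).
\]
As $U$ acts trivially on $\wt\sigma$, this also contradicts \eqref{eq:relevant}. The claim follows.

For $i\leq\ell$ we have $d_i=-1$ if and only if $e_{-i}\in X$. So the claim shows that
\[
X=\langle e_{-1},\dots,e_{-h}\rangle\oplus X_0\qquad\text{for some }0\leq h\leq k.
\]
If $d_{\ell+1}=-1$, then $h=\ell$ and $X_0\neq0$, which is impossible because $k\leq\ell$. Thus $d_{\ell+1}=0$, and we may assume $X_0\subset W$. Indeed, this is automatic in the Bessel case. In the Fourier-Jacobi case $X_0\subset Ee\oplus W$ does not contain $e$, and by Witt's theorem an element of $J$ carries it to its projection to $W$.

\subsubsection{Conclusion}

Write $W=X_0\oplus W_1\oplus X_0^*$ and use the notation of Section \ref{ssec-BFJ} for $X_0$. Identify $X^\perp/X$ with
\[
V'=\langle e_{\pm i}\mid h<i\leq\ell\rangle\oplus V_1.
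\]
The vectors $e_{h+1},\dots,e_\ell,e$, together with $\omega_1$, define a datum of index $p-2h$ for $G(V')$. Its group $R'$ lies in $R_X$ and acts trivially on $X$, and $\psi_R|_{R'}=\psi_{R'}$. The unipotent radical of $R'$ lies in that of $R$, and so acts trivially on $\CF$.

Suppose that $h<k$. The group $N^J_{X_0}$ lies in $R\cap N_X$ and in the kernel of $\psi_R$. By \eqref{eq:coinv}, our form descends to a nonzero element of
\[
\Hom_{R'}\bigl(\tau\otimes\pi_0\otimes(\CF\otimes\sigma_{N^H_{X_0}})\otimes\omega_1^\vee,\ \psi_{R'}\bigr).
\]
By (R1), $\CF\otimes\sigma_{N^H_{X_0}}$ has finite length under $\GL(X_0)\times H_1$. So this space remains nonzero when we replace $\CF\otimes\sigma_{N^H_{X_0}}$ by a suitable composition factor $\tau_1\otimes\sigma_1$. Fixing vectors in $\tau$ and $\tau_1$, we find $\sigma_1^\vee\in\Spec_{p-2h}(\pi_0)$. As $p-2h>p-2k$, this contradicts the hypothesis.

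Hence $h=k$, $X_0=0$ and $W_1=W$. The group $U$ contains $N_{\langle e_1,\dots,e_k\rangle}$, which is opposite to $N_X$, so the orbit of $X$ is open. Thus $r=0$ and $\Delta_X=\delta_{P_X}$, and $\CF=\delta_{P_X}^{-1/2}$ is trivial on $R'$. Fixing a vector in $\tau$, we obtain from \eqref{eq:fiber} a nonzero element of $\Hom_{R'}(\pi_0\otimes\wt\sigma,\psi_{R'})$. That is, $\sigma^\vee\in\Spec_{p-2k}(\pi_0)$. \qed

\begin{thebibliography}{JLLMZ26}

\bibitem[BJ13]{BJ13} D. Ban and C. Jantzen, {\it The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. Ser. III 48 (2013).

\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, {\it Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, {\it Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).

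\bibitem[BW00]{BW00} A. Borel and N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Ch23]{Ch23} C. Chen, {\it Multiplicity formula for induced representations: Bessel and Fourier-Jacobi models over Archimedean local fields}, arXiv:2308.02912.

\bibitem[CCZ26]{CCZ26} C. Chen, R. Chen and J. Zou, {\it Fourier-Jacobi models for real symplectic-metaplectic groups: the basic case}, arXiv:2601.09062.

\bibitem[CJLZ23]{CJLZ} C. Chen, D. Jiang, D. Liu and L. Zhang, {\it Arithmetic branching law and generic $L$-packets}, arXiv:2309.12430.

\bibitem[CS21]{CS21} Y. Chen and B. Sun, {\it Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. 280 (2021); arXiv:1901.00730.

\bibitem[GGP12]{GGP12} W. T. Gan, B. H. Gross and D. Prasad, {\it Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

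\bibitem[GI16]{GI16} W. T. Gan and A. Ichino, {\it The Gross-Prasad conjecture and local theta correspondence}, Invent. Math. 206 (2016).

\bibitem[GRS11]{GRS11} D. Ginzburg, S. Rallis and D. Soudry, {\it The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch and S. Sahi, {\it Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017).

\bibitem[JPSS83]{JPSS83} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, {\it Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[JLLMZ26]{JLLMZ} D. Jiang, D. Liu, Z. Luo, J.-J. Ma and L. Zhang, {\it Arithmetic wavefront set and microlocal structure of Harish-Chandra character}, arXiv:2606.05735.

\bibitem[JLZ22]{JLZ22} D. Jiang, D. Liu and L. Zhang, {\it Arithmetic wavefront sets and generic $L$-packets}, arXiv:2207.04700. Numbering as quoted in \cite{CJLZ}.

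\bibitem[JZ18]{JZ18} D. Jiang and L. Zhang, {\it Local root numbers and spectrum of the local descents for orthogonal groups: $p$-adic case}, Algebra Number Theory 12 (2018).

\bibitem[Li12]{Li12} W.-W. Li, {\it La formule des traces pour les rev\^etements de groupes r\'eductifs connexes II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem[LS13]{LS13} Y. Liu and B. Sun, {\it Uniqueness of Fourier-Jacobi models: the Archimedean case}, J. Funct. Anal. 265 (2013).

\bibitem[MW12]{MW12} C. M\oe glin and J.-L. Waldspurger, {\it La conjecture locale de Gross-Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque 347 (2012).

\bibitem[Ro73]{Ro73} F. Rodier, {\it Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26, Amer. Math. Soc., 1973.

\bibitem[W03]{W03} J.-L. Waldspurger, {\it La formule de Plancherel pour les groupes $p$-adiques, d'apr\`es Harish-Chandra}, J. Inst. Math. Jussieu 2 (2003).

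\bibitem[Wa]{Wa} N. Wallach, {\it Real reductive groups I, II}, Academic Press, 1988 and 1992.

\bibitem[X20]{X20} H. Xue, {\it Bessel models for unitary groups and Schwartz homology}, preprint, 2020.

\end{thebibliography}

\end{document}
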